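# A Short Converse for the Noncoherent Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fadel and Nosratinia stated that time division attains the degrees of freedom region of the block-fading MIMO broadcast channel when the receivers share one coherence time and no terminal is given channel state information. We give a short, self-contained proof for all numbers of receivers and antennas and all coherence times. It bounds the entropy added by one more receive antenna in two ways, and takes the combination of the two bounds in which the input spectrum cancels. For coherence times with integer ratios, we obtain both of their product superposition inner bounds from one construction, and prove optimality when no receiver has fewer antennas than the transmitter. We also show by an example that their general outer bound for unequal coherence times is false.

## I. Introduction

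A receiver that is not given its channel must spend part of each coherence interval learning it. For a single link with $M$ transmit antennas, $N$ receive antennas and coherence time $T$, Zheng and Tse [2] found that $N^*(1-N^*/T)$ degrees of freedom remain, where $N^*=\min\{M,N,\lfloor T/2\rfloor\}$. Yang *et al.* [3] and Ngo *et al.* [4] gave converses based on the duality method of Lapidoth and Moser [5] and the Jacobian of the singular value decomposition.

For the broadcast channel with channel state information (CSI) at the receivers only, Huang *et al.* [6] and Vaze and Varanasi [7] showed that time division is optimal in degrees of freedom. Rassouli *et al.* [8] reduced the proof to Fano's inequality, a telescoping sum, and the fact that the entropy per receive antenna decreases with the number of antennas.

Fadel and Nosratinia [1, Theorem 1] stated the corresponding result without any CSI. This theorem is the basis of their broadcast outer bounds, and we know of no later proof. Their argument uses the capacity region of the degraded broadcast channel, a symmetry lemma, and the converse of [2]. It also has a gap when $M>N_1^*$. It bounds the first link by $N_1^*(1-M/T)$, which is less than that link achieves, and it ends by setting $M=N_k^*$ separately for each receiver. The difficulty is that symmetry among antennas normalizes entropy by $N$, whereas the theorem needs the normalization $N^*(T-N^*)$.

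We keep the telescoping sum of [6]–[8] and change the quantity that telescopes. From the entropy of $N$ antennas we subtract a term determined by the $N$ largest singular values of the input. A similar subtraction, with the same weights $T-2j+1$, occurs in the single-link converse of [4]. The new point is that the difference, divided by $N^*(T-N^*)$, is nonincreasing in $N$ under any conditioning on the messages, up to a negligible error. The proof needs only elementary entropy inequalities and Gram–Schmidt orthogonalization. It uses no auxiliary random variables, no Jacobian of the singular value decomposition, and no single-link converse. The last of these comes out as the case of one receiver.

We then treat unequal coherence times. Table I records what is proved and what is not. The multiple access results of [1] are not considered.

**Table I.** Broadcast results of [1], numbered as in its arXiv version.

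| Statement in [1] | Status here |
|---|---|
| Region for identical coherence times (Theorem 1) | Proved in full (Theorem 1) |
| Both inner bounds for integer ratios (Theorem 2) | Proved in full (Theorem 2) |
| Optimality when $M\le\min_k N_k$ | Proved (Theorem 3, Section III-C) |
| General outer bound (Theorem 3) and channel enhancement (Lemma 2) | False (Section III-D) |
| Optimality when $T_k\gg T_1$ for $k\ge2$ | False in general (Section III-D) |
| Optimality when all $N_k=N<M$ and the $T_k$ differ | Neither proved nor refuted here |

## II. Broadcast Channel with Identical Coherence Times

A transmitter with $M$ antennas sends independent messages $W_1,\dots,W_K$ to $K$ receivers. In slot $t$, receiver $k$ observes $\mathbf H_k(t)\mathbf x(t)+\mathbf z_k(t)\in\mathbb C^{N_k}$. The matrix $\mathbf H_k$ is redrawn independently every $T_k$ slots. Fading and noise entries are independent $\mathcal{CN}(0,1)$, and no terminal knows their values. The average input power is at most $\rho$.

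The degrees of freedom region $\mathcal D$ consists of the limits $d_k=\lim_{\rho\to\infty}R_k(\rho)/\log\rho$ of achievable rate tuples. Put $N_k^*=\min\{M,N_k,\lfloor T_k/2\rfloor\}$. In this section the coherence intervals of all receivers coincide and have length $T$.

**Theorem 1.** *If $T\ge2$, then*
$$
\mathcal D=\Big\{(d_1,\dots,d_K)\in\mathbb R_+^K:\ \sum_{k=1}^K\frac{d_k}{N_k^*(1-N_k^*/T)}\le1\Big\}.\tag{1}
$$
*If $T=1$, then $\mathcal D=\{0\}$.*

*Proof.* Pilots achieve the single-receiver points; this is the case $J=1$ of Theorem 2 below. Time sharing then achieves (1).

For the converse, fix a code spanning $n$ coherence intervals, with input $\mathbf X=(\mathbf X_1,\dots,\mathbf X_n)$, $\mathbf X_b\in\mathbb C^{M\times T}$. We write $x\lesssim y$ if $x\le y+o(\log\rho)$, with an error term that does not depend on the code or on $n$.

Consider an unlimited supply of receive antennas, each with its own fading and noise. Antenna $j$ observes
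$$
\mathbf y_j=(\mathbf y_{j,1},\dots,\mathbf y_{j,n}),\qquad \mathbf y_{j,b}=\mathbf h_{j,b}\mathbf X_b+\mathbf z_{j,b}\in\mathbb C^{1\times T}.
$$
The $\mathbf y_j$ are i.i.d. given $\mathbf X$. The output of receiver $k$ may be identified with $\mathbf y^{N_k}=(\mathbf y_1,\dots,\mathbf y_{N_k})$, since its error probability depends only on its own channel law.

Let $\lambda_1(\mathbf X_b)\ge\lambda_2(\mathbf X_b)\ge\cdots$ be the eigenvalues of $\mathbf X_b^H\mathbf X_b$, continued by zeros, and set
$$
\alpha_j=\frac1n\sum_{b=1}^n\mathbb E\log\big(1+\lambda_j(\mathbf X_b)\big),\qquad L_N=\alpha_1+\dots+\alpha_N .
$$
Then $\alpha_j=0$ for $j>\min\{M,T\}$, and $0\le\alpha_j\le\log(1+T\rho)$ by Jensen's inequality. Given $\mathbf X$, the row $\mathbf y_{j,b}$ is Gaussian with covariance $\mathbf I+\mathbf X_b^H\mathbf X_b$, so
$$
\tfrac1n h(\mathbf y_j\mid\mathbf X)=L_M+T\log\pi e.\tag{2}
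$$

The first lemma bounds the entropy of one further antenna.

**Lemma 1.** *For every fixed $N\ge0$,*
$$
\frac1n\sum_{b=1}^n h(\mathbf y_{N+1,b}\mid\mathbf y_{1,b},\dots,\mathbf y_{N,b})\lesssim L_N+(T-N)\alpha_{N+1}.\tag{3}
$$

*Proof.* By symmetry the left side is nonincreasing in $N$, and the right side equals $L_T$ for all $N\ge T-1$. So assume $N<T$. We work in one interval and omit $b$. Let $\delta_j$ be the distance from $\mathbf y_j$ to the span of $\mathbf y_1,\dots,\mathbf y_{j-1}$. We first show that, for $j\le T$,
$$
\mathbb E\log(1+\delta_j^2)\le\mathbb E\log(1+\lambda_j)+O(1).\tag{4}
$$

Condition on $\mathbf X$ and use the eigenbasis of $\mathbf X^H\mathbf X$. The entries of each $\mathbf y_i$ are then independent, with variances $1+\lambda_1,\dots,1+\lambda_T$. Choose a unit vector $\mathbf c\in\mathbb C^j$ such that the first $j-1$ entries of $\mathbf w=\sum_{i\le j}c_i\mathbf y_i$ vanish. It is determined, up to a phase, by the first $j-1$ entries of the $\mathbf y_i$. It is therefore independent of their other entries, which gives $\mathbb E[\|\mathbf w\|^2\mid\mathbf X]\le T(1+\lambda_j)$.

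By unitary invariance, $\mathbf c$ is uniform on the sphere up to its phase, so $\mathbb E\log|c_j|^2$ is a finite constant. Since $|c_j|\delta_j\le\|\mathbf w\|$,
$$
\log(1+\delta_j^2)\le\log(1+\|\mathbf w\|^2)-\log|c_j|^2,
$$
and (4) follows from Jensen's inequality.

Next, apply Gram–Schmidt to $\mathbf y_1,\dots,\mathbf y_N$ and complete the result to an orthonormal basis depending only on these vectors. In this basis write $\mathbf y_{N+1}=(a_1,\dots,a_N,\mathbf v)$, where $\mathbf v\in\mathbb C^{T-N}$ has norm $\delta_{N+1}$. The $i$th basis vector is orthogonal to $\mathbf y_1,\dots,\mathbf y_{i-1}$. Hence $|a_i|$ is at most the distance from $\mathbf y_{N+1}$ to their span, and by symmetry this distance has the law of $\delta_i$.

For a random vector $\mathbf u\in\mathbb C^m$ and $\epsilon>0$, nonnegativity of the divergence from the density proportional to $(1+\|\mathbf u\|^2)^{-m-\epsilon}$ gives, as in [5],
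$$
h(\mathbf u)\le(m+\epsilon)\,\mathbb E\log(1+\|\mathbf u\|^2)+O_\epsilon(1).
$$
Therefore
$$
\begin{aligned}
h(\mathbf y_{N+1}\mid\mathbf y^N)&\le\sum_{i=1}^N h(a_i)+h(\mathbf v)\\
&\le(1+\epsilon)\sum_{i=1}^N\mathbb E\log(1+\delta_i^2)+(T-N+\epsilon)\,\mathbb E\log(1+\delta_{N+1}^2)+O_\epsilon(1).
\end{aligned}
$$
Insert (4) and average over the intervals. This gives (3) with error at most $\epsilon T\log(1+T\rho)+O_\epsilon(1)$, and $\epsilon$ is arbitrary. ∎

For any $U$ such that $U\to\mathbf X\to(\mathbf y_1,\mathbf y_2,\dots)$ is a Markov chain, define
$$
F(N|U)=\tfrac1n h(\mathbf y^N\mid U)-NL_N,\qquad D(N)=N^*(T-N^*),
$$
where $N^*=\min\{M,N,\lfloor T/2\rfloor\}$.

**Lemma 2.** *For every fixed $N\ge1$, we have $0\le F(N|U)\lesssim D(N)\log\rho$. If $T\ge2$, then also*
$$
\frac{F(N+1|U)}{D(N+1)}\lesssim\frac{F(N|U)}{D(N)}.\tag{5}
$$

*Proof.* Nonnegativity follows from $h(\mathbf y^N|U)\ge h(\mathbf y^N|\mathbf X)$, (2), and $L_M\ge L_N$. With $F(0|U)=0$, consider the increment
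$$
\Delta_N=F(N+1|U)-F(N|U)=\tfrac1n h(\mathbf y_{N+1}\mid\mathbf y^N,U)-L_N-(N+1)\alpha_{N+1}.
$$
The entropy term is at most the left side of (3). Thus, for $N\ge0$,
$$
\Delta_N\lesssim(T-2N-1)\,\alpha_{N+1}.\tag{6}
$$
By symmetry, $h(\mathbf y_{N+1}|\mathbf y^N,U)\le h(\mathbf y_i|\mathbf y^{i-1},U)$ for each $i\le N$. Averaging over $i$ bounds it by $h(\mathbf y^N|U)/N$. Thus, for $N\ge1$,
$$
\Delta_N\le\frac{F(N|U)}{N}-(N+1)\,\alpha_{N+1}.\tag{7}
$$

If $N\ge\min\{M,\lfloor T/2\rfloor\}$, then $\alpha_{N+1}=0$ or $T-2N-1\le0$. So $\Delta_N\lesssim0$, while $D(N+1)=D(N)$, and (5) holds.

For smaller $N$ we have $D(N)=N(T-N)$ and $D(N+1)-D(N)=T-2N-1>0$. Add $N+1$ times (6) to $T-2N-1$ times (7). The unknown $\alpha_{N+1}$ cancels, leaving
$$
(T-N)\Delta_N\lesssim(T-2N-1)\frac{F(N|U)}{N},
\qquad\text{that is,}\qquad
\Delta_N\lesssim\frac{D(N+1)-D(N)}{D(N)}\,F(N|U).
$$
This is (5).

In both cases (6) gives $\Delta_N\lesssim(D(N+1)-D(N))\log\rho$. Summing from $N=0$ proves the upper bound on $F$. ∎

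To finish, order the receivers so that $N_1\le\dots\le N_K$, and let $W^k=(W_1,\dots,W_k)$. By Fano's inequality and the independence of the messages,
$$
TR_k-\epsilon_n\le\tfrac1n I(W_k;\mathbf y^{N_k}\mid W^{k-1})=F(N_k|W^{k-1})-F(N_k|W^k),
$$
where $\epsilon_n\to0$. If $T=1$, then $D=0$, and Lemma 2 gives $R_k\lesssim0$. Otherwise, divide by $D(N_k)$, sum over $k$, and regroup:
$$
\sum_{k=1}^K\frac{TR_k-\epsilon_n}{D(N_k)}\le\frac{F(N_1|W^0)}{D(N_1)}+\sum_{k=1}^{K-1}\left[\frac{F(N_{k+1}|W^k)}{D(N_{k+1})}-\frac{F(N_k|W^k)}{D(N_k)}\right]-\frac{F(N_K|W^K)}{D(N_K)}.
$$
By Lemma 2, the first term is $\lesssim\log\rho$, each bracket is $\lesssim0$, and the subtracted term is nonnegative. Letting $n\to\infty$ and then $\rho\to\infty$ proves (1). ∎

## III. Broadcast Channel with Heterogeneous Coherence Times

From now on the coherence intervals are aligned and $T_{k-1}$ divides $T_k$ for each $k$.

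### A. Achievability

**Theorem 2.** *Select any $J$ receivers and relabel them $1,\dots,J$ in order of coherence time. Let $r=N_1^*$, and let $Q$ be an integer with $r\le Q\le\min\{M,T_1\}$. Then the tuple*
$$
d_1=r\Big(1-\frac r{T_1}-\frac{Q-r}{T_2}\Big),\qquad d_j=r\min\{Q,N_j\}\Big(\frac1{T_{j-1}}-\frac1{T_j}\Big),\quad 2\le j\le J,\tag{8}
$$
*is achievable, where $1/T_2$ is read as $0$ if $J=1$. So is the convex hull of all such tuples.*

The proof is in Section IV.

**Remark 1.** The choices $Q=\min\{M,\max_{j\le J}N_j,T_1\}$ and $Q=r$ give the two families $\mathbb D_1$ and $\mathbb D_2$ of [1, Theorem 2].

### B. Outer Bound

**Theorem 3.** *If $N_k\ge M$, then every tuple in $\mathcal D$ satisfies*
$$
d_1+\dots+d_k\le N_k^*(1-N_k^*/T_k).
$$

*Proof.* Let receivers $1,\dots,k$ cooperate, and let $\mathbf Y$ be the output of the first $M$ antennas of receiver $k$. Distinct antennas are independent given $\mathbf X$. So the mutual information between $\mathbf X$ and the pooled outputs is at most
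$$
I(\mathbf X;\mathbf Y)+\sum_{\mathbf y}\big[h(\mathbf y\mid\mathbf Y)-h(\mathbf y\mid\mathbf X)\big],
$$
where $\mathbf y$ runs over the remaining antennas. By Lemma 2 with $T=T_k$, the first term is $\lesssim N_k^*(1-N_k^*/T_k)\log\rho$ per slot.

Suppose $\mathbf y$ belongs to receiver $j\le k$. On each coherence interval of receiver $j$, the channel of receiver $k$ is constant too. On that interval, $\mathbf y$ and the rows of $\mathbf Y$ are thus $M+1$ antennas of the kind considered in Lemma 1, with $T=T_j$. Since $\alpha_{M+1}=0$, (2) and (3) with $N=M$ show that the bracket is $\lesssim0$ per slot. Fano's inequality completes the proof. ∎

### C. Optimality

Suppose that $N_k\ge M$ and $T_k\ge2M$ for all $k$. Then
$$
\mathcal D=\big\{(d_1,\dots,d_K)\in\mathbb R_+^K:\ d_1+\dots+d_k\le M(1-M/T_k)\ \text{ for all }k\big\}.
$$
Theorem 3 is the converse. For achievability, take a vertex of this polytope with $J$ positive coordinates. The right sides increase with $k$, so once the zero coordinates are deleted, only the $J$ constraints indexed by the positive coordinates matter. At a vertex all $J$ must hold with equality. Their solution is (8) with $Q=r=M$.

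### D. A Counterexample

For two receivers, [1, Theorem 3] asserts that
$$
\frac{d_1}{N_1^*(1-N_1^*/T_2)}+\frac{d_2}{N_2^*(1-N_2^*/T_2)}\le1.\tag{9}
$$
It is deduced from [1, Lemma 2], according to which raising $T_1$ to $T_2$ cannot shrink the region.

**Theorem 4.** *Let $M=3$, $N_1=2$, $N_2=1$ and $T_1\ge16$, and let $T_2$ be any even multiple of $T_1$. Then $(d_1,d_2)=(1-3/T_1)\,(3/2,\,1/2)$ is achievable.*

The scheme, given in Section IV, is an instance of Jafar's blind interference alignment [9] with pilots included. The pair satisfies
$$
\frac{d_1}2+d_2=\frac54\Big(1-\frac3{T_1}\Big)\ge\frac{65}{64},
$$
so it violates (9). By Theorem 1, (9) does hold once $T_1$ is raised to $T_2$, so the enhancement lemma fails as well. Finally, every tuple (8) for this channel has $d_1/2+d_2\le1$. These tuples are therefore not optimal, however large $T_2/T_1$ is.

## IV. Proofs for Theorems 2 and 4

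Both schemes repeat a frame over which the channel is memoryless. With independent random codebooks, each receiver achieves the mutual information between its own data and its output. For independent data matrices, this is at least the sum of the individual mutual informations. All data entries are independent and uniform on a fixed disc centered at $0$. Constant factors in the power do not affect degrees of freedom and are ignored.

**Lemma 3.** *Let $\mathbf S$ be an $m\times\ell$ data matrix. Suppose a receiver can compute from its output $\mathbf Y$ an $m\times m$ matrix $\mathbf A$ and an $m\times\ell$ matrix $\mathbf B$ such that*
$$
\mathbb E\|\mathbf B-\mathbf A\mathbf S\|^2=O(1),\qquad\mathbb E\log|\det\mathbf A|^2\ge m\log\rho-O(1).
$$
*Then $I(\mathbf S;\mathbf Y)\ge m\ell\log\rho-O(1)$.*

*Proof.* The entropy $h(\mathbf S)$ is a finite constant, and
$$
h(\mathbf S|\mathbf A,\mathbf B)=h(\mathbf B-\mathbf A\mathbf S|\mathbf A,\mathbf B)-\ell\,\mathbb E\log|\det\mathbf A|^2\le O(1)-m\ell\log\rho.\qquad∎
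$$

### A. Proof of Theorem 2

The scheme is the product superposition of Li and Nosratinia [10], [11], as extended in [1], written as a single recursion. Assume $r\ge1$, since otherwise (8) is zero, and take $Q=r$ if $J=1$. Use $Q$ transmit antennas and data discs of radius $1/(2Q)$. Put $m_j=\min\{Q,N_j\}$, and let $\mathbf E_q$ denote the first $q$ columns of $\mathbf I_Q$.

Divide a frame of $T_J$ slots into blocks of $T_1$ slots. Give the first block the precoder $\mathbf I_Q$. Assign each other block $b$ to the smallest $j$ whose channel does not change at the start of $b$. If $a$ is the first block in that receiver's current coherence interval, set
$$
\mathbf P_b=\mathbf P_a(\mathbf I_Q+\mathbf E_{m_j}\mathbf V_b\mathbf E_r^H),
$$
where $\mathbf V_b$ is an $m_j\times r$ data matrix for receiver $j$. Block $a$ is either the first block or is assigned to a receiver after $j$. So each precoder has fewer than $J$ factors, each within $1/2$ of the identity in operator norm, and its singular values lie in $[2^{-J},2^J]$.

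Let $q_b=Q$ if $b$ begins a coherence interval of receiver 2, and $q_b=r$ otherwise. In block $b$ send
$$
\sqrt\rho\,\mathbf P_b\,[\,\mathbf E_{q_b},\ \mathbf E_r\mathbf U_b\,],
$$
where $\mathbf U_b$ is an $r\times(T_1-q_b)$ data matrix for receiver 1. The receivers use Lemma 3 as follows.

- Receiver 1 uses $r$ antennas. It takes $\mathbf A$ from the first $r$ slots of block $b$ and $\mathbf B$ from the last $T_1-q_b$ slots, with $\mathbf S=\mathbf U_b$.
- Receiver $j\ge2$ uses $m_j$ antennas. For a block $b$ assigned to it, it has observed $\sqrt\rho\,\mathbf H_j\mathbf P_a$ in noise, because $q_a=Q$. It takes the first $m_j$ columns of that observation as $\mathbf A$. It takes as $\mathbf B$ the first $r$ slots of block $b$ minus the first $r$ slots of block $a$, with $\mathbf S=\mathbf V_b$.

In both cases $\mathbf B-\mathbf A\mathbf S$ is a combination of noise terms with bounded coefficients. Given the precoders, $\mathbf A$ has i.i.d. Gaussian rows with covariance at least $4^{-J}\rho\,\mathbf I$, which yields the determinant condition.

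Receiver 1 thus obtains $r(T_1-q_b)$ degrees of freedom in block $b$, and $T_J/T_2$ blocks have length-$Q$ pilots. Receiver $j\ge2$ obtains $rm_j$ in each of its $T_J/T_{j-1}-T_J/T_j$ blocks. Dividing by $T_J$ gives (8), and time sharing gives the convex hull. ∎

### B. Proof of Theorem 4

Group the coherence intervals of receiver 1 in consecutive pairs. The channel of receiver 2 is constant over each pair. Begin both intervals with the pilot $\sqrt\rho\,\mathbf I_3$, and match their remaining $T_1-3$ slots one to one. In two matched slots send $\sqrt\rho\,(\mathbf v+u\mathbf e_1)$ and $\sqrt\rho\,\mathbf v$, where $\mathbf e_1=(1,0,0)^T$. Here $\mathbf v\in\mathbb C^3$ is data for receiver 1 and $u\in\mathbb C$ is data for receiver 2.

Receiver 2 takes the difference of its two outputs as $\mathbf B$ and its first pilot observation as $\mathbf A$. Lemma 3 gives it one degree of freedom.

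Receiver 1 has two $2\times3$ pilot observations $\mathbf G$ and $\mathbf G'$, with independent $\mathcal{CN}(0,1+\rho)$ entries. It stacks its four data outputs into $\mathbf B$ and uses
$$
\mathbf A=\begin{bmatrix}\mathbf G&\mathbf G\mathbf e_1\\ \mathbf G'&\mathbf 0\end{bmatrix},\qquad\mathbf S=\begin{bmatrix}\mathbf v\\u\end{bmatrix}.
$$
The determinant of $\mathbf A$ is a homogeneous quartic in the entries of $\mathbf G$ and $\mathbf G'$. It is not identically zero: take rows $(1,0,0),(0,1,0)$ for $\mathbf G$ and $(1,0,0),(0,0,1)$ for $\mathbf G'$. The log-modulus of a nonzero polynomial is integrable under a Gaussian law, so $\mathbb E\log|\det\mathbf A|^2=4\log(1+\rho)+O(1)$.

Lemma 3 gives $I(\mathbf v,u;\mathbf Y_1)\ge4\log\rho-O(1)$. Revealing the channel and all other data shows that $I(u;\mathbf Y_1|\mathbf v)\le\log\rho+O(1)$, since $u$ is a scalar. Hence $I(\mathbf v;\mathbf Y_1)\ge3\log\rho-O(1)$.

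Over $2T_1$ slots the two receivers therefore obtain $3(T_1-3)$ and $T_1-3$ degrees of freedom. ∎

## V. Conclusion and Discussion

With identical coherence times, the optimality of time division follows from the two bounds (6) and (7) on the contribution of one antenna. The first is geometric and is strong when the next singular value of the input is small. The second comes from symmetry and is strong when that singular value is large.

With unequal coherence times, the same geometric lemma settles the case in which every receiver has at least $M$ antennas and $T_k\ge2M$. In general, lengthening a coherence time can shrink the region. The optimality claim of [1] for unequal coherence times and a common number $N<M$ of receive antennas relies on the enhancement lemma, and we leave it open.
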